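\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}

\title{Minimax Optimal Matching in Clustered Observational Studies:\\ The Largest Balanced Sample Under Any Convex Outcome Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matched comparison discards observations, weights the remaining ones equally, and never extrapolates. Regression and weighting face none of these restrictions. How much accuracy does matching give up? We show that it gives up only constant factors. For every bounded convex symmetric outcome model, a difference in means after cardinality matching, with randomized rounding, is as accurate as the best estimator on a random subsample of the data. This holds up to a factor that depends only on the ratio of the range of the model to the noise. The subsample keeps a unit with propensity score $e$ with probability $\min(e,1-e)/2$, and this probability cannot be improved by more than a factor of four. The result holds in finite samples and involves no smoothness, dimension or entropy condition. In particular, under overlap, matching attains every polynomial minimax rate, with no logarithmic loss. The result covers clustered treatment assignment when the model varies within clusters in a limited number of directions. For models closed under truncation, such as Lipschitz models, we obtain a guarantee for every data set and without subsampling. The optimal multilevel design then balances units across all clusters and limits the contribution of each cluster to about the reciprocal of the intracluster correlation.
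\end{abstract}

\section{Introduction}

\subsection{The Statistical Optimality of Matching}

Matching is used in the health and social sciences because its adjustments are easy to inspect. Treated and control groups are selected before outcomes are seen, and are then compared directly. Cardinality matching selects the largest groups that meet given requirements for covariate balance (Zubizarreta, Paredes, and Rosenbaum 2014). Zubizarreta and Keele (2017) extended it to treatments assigned to clusters, such as schools. They proved that their strategy is optimal as a mathematical program, and left the statistical optimality of matching as an open problem. The question is whether an investigator who insists on a matched sample can do as well as one who may use any estimator.

Existing answers concern particular outcome models or particular competitors. Kallus (2020) shows that many matching methods minimize worst-case error within restricted sets of weights. Linear estimators with unrestricted weights are nearly minimax over convex models (Donoho 1994). For Lipschitz models, Armstrong and Koles\'ar (2021) show that the optimal weights reduce to nearest neighbor matching when the Lipschitz constant is large enough for the sample at hand. Wang and Zubizarreta (2023) prove efficiency of matching for balance, with replacement, under smoothness conditions on the outcome and the propensity score. For matching on distances, the bias can exceed the standard error once there are more than a few covariates (Abadie and Imbens 2006; Guo and Rothenh\"ausler 2023; Jin 2026). For clustered studies, Ben-Michael, Page, and Keele (2023) study balancing weights and the role of the intracluster correlation. To our knowledge, no earlier result compares an equally weighted matched sample with all estimators under a general outcome model.

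\subsection{Matching Under General Outcome Models}

In this paper we give such a comparison. There is a reason to doubt that it should favor matching: for a given treatment assignment, negative or very unequal weights can be far better than any matched sample. We show that the randomness of treatment assignment limits this advantage. If matching is likely to fail, then a random subsample of proportional size is likely to be confounded \emph{under every assignment}, and no estimator succeeds on it.

The proof has three steps. First, a failed match yields an outcome function that separates treated from control clusters with few violations. This is the duality between balanced subsets and support vector machines described by Tarr and Imai (2021). Second, a weighted form of Pajor's (1985) lemma passes from the observed assignment to all assignments on a subsample. Similar counting is used by Mendelson and Vershynin (2003) to find cubes in projections of convex bodies. Third, a new inequality for convex sets turns a bound on absolute violations into a bound on squared errors, which is what a minimax lower bound needs. Its proof adapts the localization method of Lov\'asz and Simonovits (1993) and Fradelizi and Gu\'edon (2006), and freezes large coordinates as Lovett and Meka (2015) do.

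Section \ref{sec:not} sets out the assumptions, the matched design, and the benchmarks. Section \ref{sec:main} states and proves the main theorem. Section \ref{sec:multi} treats the selection of units within clusters. Section \ref{sec:eval} shows by examples that the conditions of the main theorem are needed, and Section \ref{sec:conc} discusses its scope.

\section{Notation, Study Design, and Benchmarks}\label{sec:not}

\subsection{Notation and Assumptions}

There are $K$ clusters, and cluster $k$ contains $n_k\ge1$ units. An unclustered study has $n_k=1$ for all $k$. Covariates are held fixed. Write $Z_k\in\{0,1\}$ for the treatment of cluster $k$ and $s_k=2Z_k-1$ for its sign. Unit $i$ in cluster $k$ has outcome
\[
Y_{ki}=f_{ki}+Z_k\tau_{ki}+\varepsilon_{ki},
\]
where $f_{ki}$ is its expected outcome under control and $\tau_{ki}$ is its expected treatment effect. A bar denotes a cluster mean. Given $Z$, the error vectors of different clusters are independent and have mean zero, and the law of each depends only on the treatment of that cluster. We assume $\operatorname{var}(\bar\varepsilon_k\mid Z)\le\sigma^2$, where $\sigma>0$.

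The vector $f$ belongs to an \emph{outcome model} $\F=\F_0+\R\mathbf 1$, where $\F_0$ is any compact convex set with $\F_0=-\F_0$. Examples are the values in the sample of bounded balls of H\"older, Sobolev, additive, kernel or linear functions of the covariates, and sums of these. Let $M$ satisfy $|\bar f_k-\bar f_l|\le M$ for all $f\in\F$ and all $k,l$, and put
\[
V=M^2+2\sigma^2 .
\]

Let $p$ be the dimension of the span of the within-cluster deviations $(f_{ki}-\bar f_k)$, $f\in\F$, and put $\bar p=\max(p,1)$. In an unclustered study $p=0$. If $f$ is an arbitrary model in the cluster covariates plus a linear term in $p_0$ unit covariates, then $p\le p_0$.

Finally, let $q_k\in[0,1/2]$ be numbers such that
\begin{equation}\label{eq:overlap}
q_k\le\Pr(Z_k=1\mid Z_1,\dots,Z_{k-1})\le1-q_k .
\end{equation}
Under independent assignment with propensity scores $e_k$, we may take $q_k=\min(e_k,1-e_k)$, the quantity behind the matching weights of Li and Greene (2013). The $q_k$ may be zero, and the investigator need not know them.

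\subsection{Review of Cardinality Matching}

For an integer $m\ge1$, define the smallest imbalance attainable with $m$ pairs of clusters,
\begin{equation}\label{eq:lp}
\delta_m=\min\Big\{\frac1m\sup_{f\in\F}\sum_k s_ku_k\bar f_k:\ u\in[0,1]^K,\ \sum_{Z_k=1}u_k=\sum_{Z_k=0}u_k=m\Big\},
\end{equation}
with $\delta_m=\infty$ if no $u$ is feasible. Finding the largest $m$ with $\delta_m\le\delta$ is the convex relaxation of cardinality matching at tolerance $\delta$. For instance, if
\begin{equation}\label{eq:J}
\F=\Big\{\alpha\mathbf 1+\sum_{j=1}^J\beta_jB_j:\ \alpha\in\R,\ \sum_j|\beta_j|\le1\Big\},
\end{equation}
then it is the linear program that balances the means of $B_1,\dots,B_J$ to within $\delta$. Write
\[
r(Z)=\min_m\{\delta_m^2+V/m\}.
\]
We round the solution by the pivotal method (Deville and Till\'e 1998; Srinivasan 2001).

\begin{algorithm}\label{alg}
Choose $m$ attaining $r(Z)$ and $u$ attaining $\delta_m$. In each treatment group, while two coordinates $u_k,u_l$ are fractional, replace them by $u_k+x,u_l-x$. Here $x$ is one of the two extreme values that keep both in $[0,1]$, drawn at random with mean zero. Call the resulting zero--one vector $\xi$, and report $\hat\tau=m^{-1}\sum_ks_k\xi_k\bar Y_k$.
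\end{algorithm}

The algorithm selects $m$ treated and $m$ control clusters without using outcomes. They may then be paired in any way. As usual in cardinality matching, the estimand is the effect in the matched treated sample, $\tau_\xi=m^{-1}\sum_{Z_k=1}\xi_k\bar\tau_k$.

\begin{proposition}\label{prop:upper}
For every $f\in\F$ and all treatment effects, $E\{(\hat\tau-\tau_\xi)^2\mid Z\}\le r(Z)$.
\end{proposition}
\begin{proof}
The rounding is a martingale, so $E\xi=u$. A step changes $\sum u_k\bar f_k$ by $x(\bar f_k-\bar f_l)$, and raises the expectation of $\sum u_k^2$ by $2Ex^2$. In each group the total rise is at most $m$. Hence the sum of $\xi_k\bar f_k$ over a group has variance at most $M^2m/2$. The groups are rounded independently, so $m^{-1}\sum s_k\xi_k\bar f_k$ has second moment at most $\delta_m^2+M^2/m$. The errors add at most $2\sigma^2/m$.
\end{proof}

In particular, $\hat\tau\pm\{r(Z)/\alpha\}^{1/2}$ covers $\tau_\xi$ with probability at least $1-\alpha$.

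\subsection{Two Benchmarks}

We compare matching with a competitor who observes the outcomes of all units in a set $S$ of clusters and may use any estimator. The competitor has two further advantages. The effect is known to be a constant $\tau$ with $|\tau|\le\sigma$. Also, all units of a cluster share the same error, so contrasts within clusters are free of noise.

In the first benchmark the competitor also chooses the assignment, and the errors are $N(0,\sigma^2)$:
\[
R_{\rm des}(S)=\min_{z\in\{0,1\}^S}\ \inf_{\tilde\tau}\ \sup_{f,\tau}E(\tilde\tau-\tau)^2 .
\]
This is the fixed-design minimax risk, of the kind studied by Armstrong and Koles\'ar (2021), at the most favorable design.

In the second benchmark $f$ is fixed before treatment is assigned, so that the competitor can exploit overlap, as doubly robust methods do. Treatments are independent, with unknown probabilities $e_k\in[1/4,3/4]$, and
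\[
R_{\rm obs}(S)=\inf_{\tilde\tau}\ \sup_{e,f,\tau,\text{ error laws}}E(\tilde\tau-\tau)^2 .
\]
Put $R(S)=\min\{R_{\rm des}(S),R_{\rm obs}(S)\}$. This quantity is at most $\sigma^2$ and does not increase as $S$ grows.

\section{Optimality of Cardinality Matching}\label{sec:main}

\subsection{The Main Result}

\begin{theorem}\label{thm:main}
Let $S$ contain each cluster $k$ independently with probability $q_k/2$. For every outcome model and every $0<t\le V/\bar p$,
\[
\Pr\{r(Z)>2t\}\ \le\ 2\Pr\Big\{R(S)\ge\frac{\sigma^2}{1500\,V}\,t\Big\}.
\]
\end{theorem}

Thus, whenever some estimator is accurate on a typical subsample, matching is accurate on the full sample. The constant depends only on $V/\sigma^2=2+M^2/\sigma^2$.

The number $p$ only restricts the range of $t$. If $p$ is large, we may apply the theorem to the cluster means, regarded as single units. Then $p=0$ for every model, and the competitors are all estimators based on cluster means.

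\begin{corollary}\label{cor:rate}
Suppose that the clusters are independent and identically distributed, with propensity scores in $[\eta,1-\eta]$. Let $\F$ be the restriction to the sample of a fixed class of functions of the covariates, and let $M$ and $p$ be bounds valid for all samples. Put $R_n=E\,R(\{1,\dots,n\})$. Then
\[
R_K\ \le\ E\min\{r(Z),\sigma^2\}\ \le\ 6000\,\bar p\,\frac{V}{\sigma^2}\Big(R_{\lceil\eta K/4\rceil}+\sigma^2e^{-\eta K/16}\Big).
\]
In particular, if $R_K=O(R_{2K})$, then $E\min\{r(Z),\sigma^2\}$ has the same order as $R_K$.
\end{corollary}
\begin{proof}
The first inequality follows from Proposition \ref{prop:upper} and $R\le\sigma^2$. For the second, condition on the covariates, take $q_k=\eta$, and integrate Theorem \ref{thm:main}:
\[
E\min\{r,\sigma^2\}\le\bar p\,E\min\{r,2V/\bar p\}=2\bar p\int_0^{V/\bar p}\Pr(r>2t)\,dt\le6000\,\bar p\,\frac V{\sigma^2}\,E\,R(S).
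\]
The set $S$ is independent of the covariates, and $\Pr(|S|<\eta K/4)\le e^{-\eta K/16}$ by Chernoff's bound. Monotonicity of $R$ completes the proof.
\end{proof}

The corollary applies, for example, to H\"older models of any smoothness in any dimension, with any covariate distribution. The investigator does not need to know the minimax rate, since the matching program computes it. We now prove Theorem \ref{thm:main}.

\subsection{From a Failed Match to a Confounded Subsample}

We state the first lemma for a general norm, because it is used again in Section \ref{sec:multi}.

\begin{lemma}\label{lem:dual}
Let $\F\subset\R^n$ be an outcome model, $s\in\{-1,1\}^n$, and $\delta,m>0$. Let $\|\cdot\|$ be a norm that is invariant under changes of sign of the coordinates, with dual norm $\|\cdot\|_*$. Suppose that no $u\ge0$ with $\|u\|\le1$ has sum $m$ in each treatment group and satisfies $\sup_{f\in\F}\sum s_ju_jf_j\le\delta m$. Then there are $f\in\F$ and $x$ with $\|x\|_*\le2m$ such that
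\[
s_j(2f_j/\delta+x_j)\ge1\quad\text{for all }j.
\]
\end{lemma}
\begin{proof}
Otherwise the compact convex set $(2/\delta)\F_0+\{x:\|x\|_*\le2m\}$ is disjoint from the polyhedron $\{y:s_jy_j\ge1\text{ for all }j\}+\R\mathbf 1$. Separate them strictly by a linear functional $w$ that is larger on the polyhedron. Since $w$ is bounded below there, $\sum w_j=0$ and $u_j=s_jw_j\ge0$. The separation reads
\[
\frac2\delta\sup_{f\in\F}\sum s_ju_jf_j+2m\|u\|<\sum u_j .
\]
Both terms on the left are nonnegative. Rescaling so that $\sum u_j=2m$ gives a vector $u$ that the hypothesis excludes.
\end{proof}

A set $A\subset\{-1,1\}^K$ \emph{shatters} $T\subset\{1,\dots,K\}$ if every sign vector on $T$ extends to a member of $A$. The empty set is shattered exactly when $A$ is nonempty. For fair independent signs, the next lemma is due to Pajor (1985), and we follow the usual induction.

\begin{lemma}\label{lem:pajor}
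Let $s=2Z-1$ satisfy \eqref{eq:overlap}, and let $T$ contain each $k$ independently with probability $q_k$. For every $A$,
\[
\Pr(s\in A)\le\Pr(A\text{ shatters }T).
\]
\end{lemma}
\begin{proof}
The case $K=0$ is trivial. Let $A_+$ and $A_-$ be the sections of $A$ at $s_1=1$ and $s_1=-1$. Let $E_\pm$ be the event that $A_\pm$ shatters $T\setminus\{1\}$. With $e=\Pr(s_1=1)\in[q_1,1-q_1]$, induction gives
\[
\Pr(s\in A)\le e\Pr(E_+)+(1-e)\Pr(E_-)\le(1-q_1)\Pr(E_+\cup E_-)+q_1\Pr(E_+\cap E_-).
\]
If $1\notin T$, then $E_+\cup E_-$ implies that $A$ shatters $T$. If $1\in T$, then $E_+\cap E_-$ implies it.
\end{proof}

\subsection{From Absolute to Squared Violations}

Lemma \ref{lem:dual} controls the violations $x$ only in total absolute value. A few of them may be very large, and a competitor could detect these by giving a few clusters very large weights. The next lemma shows that this does not happen for most assignments. Write $|\cdot|$ and $\dist$ for the Euclidean norm and distance, and put $\kappa=0.45$.

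\begin{lemma}\label{lem:loc}
Let $G\subset\R^n\times\R^p$ be convex and symmetric, and let $G_0=\{g:(g,0)\in G\}$. Suppose that every $s\in\{-1,1\}^n$ can be written as $g+x$, where $(g,v)\in G$ for some $v$ and $\|x\|_1\le a$. Then, for $s$ uniform on $\{-1,1\}^n$,
\[
E\dist^2(\kappa s,G_0)\le2a+p .
\]
\end{lemma}
\begin{proof}
By symmetry we may choose $g(s)$, $v(s)$ and $x(s)$ to be odd functions of $s$. Extend them multilinearly to the cube $Q=[-1,1]^n$. The extensions are odd and continuous, and their values are convex combinations of their values at the vertices. Hence, for all $y\in Q$,
\[
y=g(y)+x(y),\qquad(g(y),v(y))\in G,\qquad\|x(y)\|_1\le a .
\]

Consider the probability measures on $Q$ with density proportional to $e^{-|y|^2/2}$ times a finite product of affine functions that are positive on $Q$. Let $\mathcal L$ be their weak closure, which is compact. A density proportional to $e^{-|y|^2/2}$ times a log-concave function has covariance matrix at most the identity (Brascamp and Lieb 1976). By taking limits, the same holds for every $\nu\in\mathcal L$. Also by taking limits, if $\nu\in\mathcal L$ and $\ell$ is affine and positive on $Q$ with $\int\ell\,d\nu=1$, then $\ell\nu\in\mathcal L$. Define the compact set
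\[
\mathcal M=\Big\{\nu\in\mathcal L:\ \int v\,d\nu=0,\ \Big\|\int x\,d\nu\Big\|_\infty\le1\Big\}.
\]
Since $v$ and $x$ are odd, $\mathcal M$ contains $\mu$, the standard normal law conditioned on $Q$.

Among the maximizers of $D(\nu)=\int\dist^2(y,G_0)\,d\nu$ over $\mathcal M$, choose one, $\nu$, whose mean $b$ has the largest norm. Let $\Sigma$ be its covariance matrix, $\rho=\int x\,d\nu$, and $I=\{k:|\rho_k|=1\}$. Since $\|\rho\|_1\le a$ and $\|\rho\|_\infty\le1$, we have $|I|\le a$ and $|\rho|^2\le a$.

We claim that $\Sigma$ has rank at most $|I|+p$. If not, there is a nonzero $\theta$ in the range of $\Sigma$ with
\[
\int\langle\theta,y-b\rangle\,v(y)\,d\nu=0,\qquad\int\langle\theta,y-b\rangle\,x_k(y)\,d\nu=0\quad(k\in I).
\]
For small $h>0$, both measures $\nu_\pm=(1\pm h\langle\theta,y-b\rangle)\nu$ belong to $\mathcal M$. Their average is $\nu$ and $D$ is linear, so both maximize $D$. Their means are $b\pm h\Sigma\theta$ with $\Sigma\theta\ne0$, so one of them has norm larger than $|b|$. This contradiction proves the claim. It follows that $\operatorname{tr}\Sigma\le a+p$.

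Because $\int v\,d\nu=0$, the point $b-\rho=\int g\,d\nu$ lies in $G_0$. Therefore
\[
D(\mu)\le D(\nu)\le\int|y-b+\rho|^2\,d\nu=\operatorname{tr}\Sigma+|\rho|^2\le2a+p .
\]
Under $\mu$, the sign vector $s$ of $y$ is uniform, and $E(y\mid s)=\kappa_0s$ with
\[
\kappa_0=(1-e^{-1/2})\Big/\int_0^1e^{-w^2/2}\,dw>0.45 .
\]
The function $\dist^2(\cdot,G_0)$ is convex and vanishes at zero. Jensen's inequality gives the bound for $\kappa_0$, and hence for $\kappa$.
\end{proof}

\subsection{Proof of the Main Result}

We use Le Cam's two-point bound in the following form. Suppose that two admissible laws, or mixtures of admissible laws, have constant effects that differ by $\Delta$ and have Kullback--Leibler divergence at most $1/2$. By Pinsker's inequality their total variation distance is at most $1/2$, so every estimator has worst-case mean squared error at least $\Delta^2/8$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
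Put $\delta=\sqrt t$ and $m=\lceil V/t\rceil$. Then $m\le2V/t$ and $p\le V/t$.

\emph{Step 1: a subsample on which every assignment is nearly fitted.} Let
\[
H=\{2\bar f/\delta+x:\ f\in\F,\ \|x\|_1\le2m\}\subset\R^K .
\]
Let $A$ be the set of sign vectors $s$ for which some $y\in H$ has $s_ky_k\ge1$ for all $k$. If $r(Z)>2t$, then $\delta_m>\delta$. Lemma \ref{lem:dual}, applied to the cluster means with the maximum norm, then gives $2Z-1\in A$. With $T$ as in Lemma \ref{lem:pajor},
\[
\Pr\{r(Z)>2t\}\le\Pr(A\text{ shatters }T).
\]

Fix a shattered set $T$, and for each sign vector on $T$ choose a point of $H$ that witnesses it. The convex hull of these points, projected on $\R^T$, has support function at least $\|\cdot\|_1$. It therefore contains $[-1,1]^T$. So every sign vector on $T$ is exactly the restriction of a point of $H$.

\emph{Step 2: a smaller subsample on which the squared error is small.} Let $v(f)\in\R^p$ be linear coordinates for the within-cluster deviations of $f$. Apply Lemma \ref{lem:loc} with $a=2m$ and
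\[
G=\big\{\big((2\bar f_k/\delta)_{k\in T},\,v(f)\big):f\in\F\big\}.
\]
Here $G_0$ comes from the members of $\F$ that are constant within clusters. It is closed, being the sum of a compact set and a line. By Markov's inequality, at least half of the sign vectors on $T$ satisfy $\dist^2(\kappa s,G_0)\le8m+2p$.

Obtain $S$ from $T$ by keeping each cluster with probability $1/2$, so that $S$ has the law in the theorem. By Lemma \ref{lem:pajor} for fair signs, these sign vectors shatter $S$ with conditional probability at least $1/2$. In that event $S$ has the following property: for every $s\in\{-1,1\}^S$ there is $f^s\in\F$, constant within clusters, with
\begin{equation}\label{eq:conf}
\sum_{k\in S}\Big(f^s_k-\frac{\kappa\delta}2s_k\Big)^2\le\frac{\delta^2}4(8m+2p)\le\frac92V .
\end{equation}
Thus $\Pr\{r(Z)>2t\}$ is at most twice the probability that $S$ has this property. It remains to show that the property forces $R(S)\ge\sigma^2t/(1500V)$. Put $\lambda=\sigma/(3\sqrt V)<1$, and note that $\lambda\delta\le\sigma/3$.

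\emph{Step 3: the first benchmark.} Fix $z$ and let $s=2z-1$. Compare the parameter $(\tau,f)=(0,0)$ with
\[
\tau=\lambda\kappa\delta,\qquad f=-\lambda f^s-(\tau/2)\mathbf 1 .
\]
Under both, outcomes are constant within clusters. Their means differ by $\lambda(\kappa\delta s_k/2-f_k^s)$. By \eqref{eq:conf} the divergence is at most $(9/2)V\lambda^2/(2\sigma^2)=1/4$. Hence $R_{\rm des}(S)\ge\kappa^2\sigma^2t/(72V)$.

\emph{Step 4: the second benchmark.} Let $s$ be uniform on $\{-1,1\}^S$. Given $s$, draw the $Z_k$ independently with probabilities $1/2+s_k/4$. Let the $\zeta_k$ be independent $N(0,\sigma^2/2)$ variables, independent of $(s,Z)$. Consider two laws for the outcomes:
\[
\text{(i)}\quad Y_{ki}=\lambda f^s_k+\zeta_k,\qquad\qquad\text{(ii)}\quad Y_{ki}=\frac{\lambda\kappa\delta}2s_k+\zeta_k .
\]
Law (i) is a mixture, over $s$, of admissible laws with $\tau=0$.

For law (ii), put $\tau=\lambda\kappa\delta/2$. The pairs $(s_k,Z_k)$ are independent, $\Pr(Z_k=1)=1/2$, and $E(s_k\mid Z_k)=Z_k-1/2$. Hence
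\[
Y_{ki}=-\tau/2+\tau Z_k+\big[\tau\{s_k-E(s_k\mid Z_k)\}+\zeta_k\big].
\]
Given $Z$, the bracket has mean zero and variance at most $\tau^2+\sigma^2/2\le\sigma^2$. So (ii) is an admissible law with effect $\tau$.

Even if $s$ is observed, \eqref{eq:conf} bounds the divergence between (i) and (ii) by $(9/2)V\lambda^2/\sigma^2=1/2$. Therefore
\[
R_{\rm obs}(S)\ge\frac{\tau^2}8=\frac{\kappa^2\sigma^2t}{288V}\ge\frac{\sigma^2t}{1500V}. \qedhere
\]
\end{proof}

\subsection{Additional Considerations}

Cardinality matching is often solved as an integer program with finitely many mean balance constraints. The guarantee extends to that program at a cost logarithmic in their number.

\begin{proposition}
For the model \eqref{eq:J}, there is a tolerance, computable from \eqref{eq:lp}, at which every solution of the integer program has worst-case mean squared error at most $18\log(2J)\,r(Z)$.
\end{proposition}
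\begin{proof}
Let $m$ and $u$ be as in Algorithm \ref{alg}, and put $L=\log(2J)$. We show that some sample of $m$ pairs has imbalance at most $\delta_m+3M\sqrt{L/m}$. If $L>m$ or $M=0$ this is immediate, because no imbalance exceeds $M$.

Otherwise, let $a_k\in[0,M]$ and $|\theta|\le1/M$. The product $\prod_k\{1+u_k(e^{\theta a_k}-1)\}$ is concave along each rounding step, so it is a supermartingale. Within a treatment group this gives $E\exp\{\theta\sum(\xi_k-u_k)a_k\}\le\exp(\theta^2M^2m)$. Apply this in both groups to each $\bar B_j$, shifted to have minimum zero. With $\theta=\sqrt{L/m}/M$,
\[
E\max_j\Big|\sum_ks_k(\xi_k-u_k)\bar B_{jk}\Big|\le\frac{L+2\theta^2M^2m}{\theta}=3M\sqrt{Lm}.
\]
So the required sample exists. At this tolerance the largest balanced sample has at least $m$ pairs, and its risk is at most $(\delta_m+3M\sqrt{L/m})^2+2\sigma^2/m\le18L\,r(Z)$.
\end{proof}

\section{Matching Units Within Clusters}\label{sec:multi}

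Algorithm \ref{alg} keeps or drops whole clusters. When the model is nonparametric in the unit covariates, $p$ is large and it can be useful to select units too. We now find an optimal way to do so for models that are \emph{closed under truncation}, meaning that $f\in\F$ implies $\max\{-a,\min(f,a)\}\in\F$ for all $a>0$. These include the functions of bounded range that are Lipschitz for any distance on the cluster and unit covariates.

In this section $M$ bounds the range of $f$ over all units, and $W=M^2+4\sigma^2$. The errors are $\varepsilon'_{ki}+\varepsilon''_{ki}$, where the two parts are independent and have mean zero. The $\varepsilon'_{ki}$ are independent with variance at most $\sigma^2$. The $\varepsilon''_{ki}$ have variance at most $\sigma^2/c$, where $c$ is a positive integer. They are independent across clusters and arbitrarily dependent within them. With a common random intercept and both variances at their bounds, the intracluster correlation is $1/(c+1)$.

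\begin{algorithm}\label{alg2}
Define $\delta_{m,c}$ as in \eqref{eq:lp}, with one variable $u_{ki}\in[0,1]$ for each unit, with $f_{ki}$ in place of $\bar f_k$, and with the added constraints $\sum_iu_{ki}\le c$. Choose $m$ to attain $r_c(z)=\min_m\{\delta_{m,c}^2+W/m\}$. Round as in Algorithm \ref{alg}, using two units of the same cluster whenever possible. Report the difference in means of the selected units.
\end{algorithm}

Let $R_c(z)$ be the minimax risk at the assignment $z$, using all the data. The worst case is over $f\in\F$, constant effects $|\tau|\le\sigma$, and the errors just described.

\begin{theorem}\label{thm:multi}
For every assignment $z$, Algorithm \ref{alg2} estimates the average effect in the matched treated units with mean squared error at most $r_c(z)$. If $\F$ is closed under truncation, then
\[
\frac{\sigma^2}{32W}\min\{r_c(z),2W\}\ \le\ R_c(z)\ \le\ r_c(z).
\]
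\end{theorem}
\begin{proof}
Rounding within clusters preserves the cluster totals and leaves at most one fractional unit in each cluster. Since $c$ is an integer, cluster $k$ ends with $m_k\le c$ selected units. As in Proposition \ref{prop:upper}, the imbalance contributes at most $\delta_{m,c}^2+M^2/m$. The errors contribute at most $m^{-2}(2m\sigma^2+\sum_km_k^2\sigma^2/c)\le4\sigma^2/m$. This proves the upper bounds.

For the lower bound, let $0<t\le W$ satisfy $2t<r_c(z)$. Put $\delta=\sqrt t$ and $m=\lceil W/t\rceil\le2W/t$, so that $\delta_{m,c}>\delta$. Apply Lemma \ref{lem:dual} with the norm
\[
\|u\|=\max\Big\{\|u\|_\infty,\ \max_k\sum_i|u_{ki}|/c\Big\}.
\]
Its dual norm is the infimum of $\|x'\|_1+c\sum_k\max_i|x''_{ki}|$ over decompositions $x=x'+x''$. We obtain $f\in\F$, $x'$ and $x''$ with
\[
s_k(2f_{ki}/\delta+x'_{ki}+x''_{ki})\ge1,\qquad\|x'\|_1+c\sum_k\max_i|x''_{ki}|\le2m .
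\]
Let $\tilde f\in\F$ be $f$ truncated at $\pm\delta/2$, and put $d_{ki}=s_k-2\tilde f_{ki}/\delta$. Then $|d_{ki}|\le\min(2,|x'_{ki}|+|x''_{ki}|)$. We can therefore write $d=d'+d''$ with
\[
|d'_{ki}|\le\min(2,|x'_{ki}|),\qquad|d''_{ki}|\le b_k:=\min(2,\max_i|x''_{ki}|).
\]
It follows that $|d'|^2+c\sum_kb_k^2\le4m$.

Take the $\varepsilon'_{ki}$ to be $N(0,\sigma^2)$. Take $\varepsilon''_{ki}=\zeta_kd''_{ki}/b_k$, where the $\zeta_k$ are independent $N(0,\sigma^2/c)$ variables and $0/0=0$. With $\lambda^2=\sigma^2/(2W)$, compare the parameter $(\tau,f)=(0,0)$ with
\[
\tau=\lambda\delta,\qquad f=-\lambda\tilde f-(\tau/2)\mathbf 1 .
\]
The mean outcomes differ by $\lambda\delta d/2$. This difference is produced by shifting $\varepsilon'$ by $\lambda\delta d'/2$ and each $\zeta_k$ by $\lambda\delta b_k/2$. So the divergence is at most $\lambda^2\delta^2m/(2\sigma^2)\le1/2$, and $R_c(z)\ge\sigma^2t/(16W)$. Now let $t$ increase to $\min\{r_c(z)/2,W\}$.
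\end{proof}

\section{Evaluation of the Guarantees}\label{sec:eval}

\subsection{The Size of the Subsample}

Theorem \ref{thm:main} retains clusters at rate $\min(e,1-e)/2$. No rate above $2e(1-e)$ is possible, and the latter is at most four times the former.

\begin{proposition}
Let $n_k=1$, let the $Z_k$ be independent with probability $e\in(0,1)$, and let $S$ retain each unit with probability $q>2e(1-e)$. For every $C$ there are $B>0$ and a sequence of models with $M=2$ and $K\to\infty$ such that, with probability tending to one, $R(S)\le B/K$ and $r(Z)\ge CB/K$.
\end{proposition}
\begin{proof}
Write $q=2e(1-e)+3h$. Divide the units into blocks of length $L\ge4/h$, and put $d=\lceil\{2e(1-e)+h\}L\rceil$. Let $\F_0$ consist of the vectors bounded by one that are, on each block, polynomials of degree at most $d$ in the position of the unit.

Call a block bad if $Z$ changes value more than $d$ times along it. By the law of large numbers, with probability tending to one as $K\to\infty$, bad blocks contain at most $\beta K$ units, where $\beta=\beta(L)>0$ tends to zero as $L\to\infty$. There is $f\in\F_0$ that vanishes on the bad blocks and has $s_kf_k\ge\gamma$ on the others, where $\gamma>0$ does not depend on $K$. Hence $\delta_m\ge\gamma$ for $m\ge\beta K$, and $r(Z)\ge\min\{\gamma^2,V/(\beta K)\}$.

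Let $P$ be the projection of $\R^S$ on the orthogonal complement of the restriction of $\F$. With probability tending to one, its rank is at least $hK$. Averaging over sign vectors shows that some $s=2z-1$ has $|Ps|^2\ge hK$. At this assignment, $\langle Ps,Y\rangle/\langle Ps,z\rangle$ is unbiased with variance $4\sigma^2/|Ps|^2$. Take $B=4\sigma^2/h$, and take $L$ so large that $V/\beta\ge CB$.
\end{proof}

\subsection{Illustrative Examples}

One simple model shows why the other qualifications appear. Arrange the units in blocks of two, and let the expected outcomes in block $j$ be $\alpha+\beta_j$ and $\alpha+2\beta_j$, where $|\beta_j|\le M/4$. Twice the first outcome minus the second does not involve $\beta_j$.

First let each unit be its own cluster, with $e_k=1/2$. About $K/32$ blocks lie entirely in $S$. Assign half of them $(1,0)$ and half $(0,1)$. The contrasts above then have means $\alpha+2\tau$ and $\alpha-\tau$, so $R(S)=O(\sigma^2/K)$ with high probability.

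By contrast, a matched sample of $m$ pairs uses at least $m$ blocks. Each used block contributes a nonzero integer multiple of $\beta_j/m$ to the bias. A deterministic matched sample therefore has worst-case bias at least $M/4$. For a randomized one, averaging over independent choices $\beta_j=\pm M/4$ gives mean squared bias at least $M^2/(8K)$. So randomized rounding is needed for general models, and so is the factor $M^2/\sigma^2$.

Now let each block be a cluster, so that $p=K$. The contrast in cluster $k$ is $\alpha+\tau Z_k$ plus the cluster error, and again $R(S)=O(\sigma^2/K)$ with high probability. But with $\beta_k=s_kM/4$, every comparison of weighted means with nonnegative weights has bias at least $M/2$. So a restriction on the variation within clusters, such as a bound on $p$ or closure under truncation, is needed.

\subsection{Comparison to Matching Within Pairs of Clusters}

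The strategy of Zubizarreta and Keele (2017) pairs clusters and requires balance among the units of each pair. Algorithm \ref{alg2} requires balance only in the matched sample as a whole, and the difference can be large.

Take $c$ treated and $c$ control schools with $c$ students each. Suppose that student $l$ in treated school $k$ has the same covariates as student $k$ in control school $l$, and that no other covariates coincide. Let $\F$ consist of all functions of the covariates with range at most $M$. Exact balance within pairs of schools leaves at most $c$ pairs of students, so the worst-case variance is at least $2\sigma^2/c$. Keeping all students gives exact balance overall, so $r_c(z)\le W/c^2$. When $M$ is of the order of $\sigma$, the requirement within pairs thus costs a factor of order $c$, roughly the reciprocal of the intracluster correlation.

\section{Summary and Discussion}\label{sec:conc}

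We have shown that the largest balanced sample is a statistically optimal design up to constant factors. Under overlap, in an unclustered study, and for any bounded convex symmetric outcome model, the minimax rate can be attained without negative weights, unequal weights, or a propensity score. The same is true in clustered studies with a bounded number of unit-level regressors. For models closed under truncation, multilevel matching with a limit on each cluster is optimal for every data set, up to a constant factor.

The estimand is the effect in the matched sample. The lower bounds use constant effects, so they apply equally to any other weighted average of effects, including those obtained by trimming (Crump et al.\ 2009). The upper bounds do not extend to a prespecified population when effects vary. The benchmarks condition on the covariates, the outcome model and the variance bounds are supplied by the investigator, and there is no hidden bias. We have not optimized the constants, and the results do not assert semiparametric efficiency. It remains open to find the exact retention rate between $\min(e,1-e)/2$ and $2e(1-e)$.

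\section*{References}
\small

Abadie, A., and Imbens, G. W. (2006), ``Large Sample Properties of Matching Estimators for Average Treatment Effects,'' \emph{Econometrica}, 74, 235--267.

Armstrong, T. B., and Koles\'ar, M. (2021), ``Finite-Sample Optimal Estimation and Inference on Average Treatment Effects Under Unconfoundedness,'' \emph{Econometrica}, 89, 1141--1177.

Ben-Michael, E., Page, L., and Keele, L. (2023), ``Approximate Balancing Weights for Clustered Observational Study Designs,'' arXiv:2301.05275.

Brascamp, H. J., and Lieb, E. H. (1976), ``On Extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler Theorems, Including Inequalities for Log Concave Functions, and with an Application to the Diffusion Equation,'' \emph{Journal of Functional Analysis}, 22, 366--389.

Crump, R. K., Hotz, V. J., Imbens, G. W., and Mitnik, O. A. (2009), ``Dealing with Limited Overlap in Estimation of Average Treatment Effects,'' \emph{Biometrika}, 96, 187--199.

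Deville, J.-C., and Till\'e, Y. (1998), ``Unequal Probability Sampling Without Replacement Through a Splitting Method,'' \emph{Biometrika}, 85, 89--101.

Donoho, D. L. (1994), ``Statistical Estimation and Optimal Recovery,'' \emph{Annals of Statistics}, 22, 238--270.

Fradelizi, M., and Gu\'edon, O. (2006), ``A Generalized Localization Theorem and Geometric Inequalities for Convex Bodies,'' \emph{Advances in Mathematics}, 204, 509--529.

Guo, K., and Rothenh\"ausler, D. (2023), ``On the Statistical Role of Inexact Matching in Observational Studies,'' \emph{Biometrika}, 110, 631--644.

Jin, Y. (2026), ``When Does Inexact Matching Ensure Balance and Inference without Adjustment?'' arXiv:2610.10873.

Kallus, N. (2020), ``Generalized Optimal Matching Methods for Causal Inference,'' \emph{Journal of Machine Learning Research}, 21(62), 1--54.

Li, L., and Greene, T. (2013), ``A Weighting Analogue to Pair Matching in Propensity Score Analysis,'' \emph{International Journal of Biostatistics}, 9, 215--234.

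Lov\'asz, L., and Simonovits, M. (1993), ``Random Walks in a Convex Body and an Improved Volume Algorithm,'' \emph{Random Structures and Algorithms}, 4, 359--412.

Lovett, S., and Meka, R. (2015), ``Constructive Discrepancy Minimization by Walking on the Edges,'' \emph{SIAM Journal on Computing}, 44, 1573--1582.

Mendelson, S., and Vershynin, R. (2003), ``Entropy and the Combinatorial Dimension,'' \emph{Inventiones Mathematicae}, 152, 37--55.

Pajor, A. (1985), \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}, Paris: Hermann.

Srinivasan, A. (2001), ``Distributions on Level-Sets with Applications to Approximation Algorithms,'' in \emph{Proceedings of the 42nd IEEE Symposium on Foundations of Computer Science}, 588--597.

Tarr, A., and Imai, K. (2021), ``Estimating Average Treatment Effects with Support Vector Machines,'' arXiv:2102.11926.

Wang, Y., and Zubizarreta, J. R. (2023), ``Large Sample Properties of Matching for Balance,'' \emph{Statistica Sinica}, 33, 1789--1808.

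Zubizarreta, J. R., and Keele, L. (2017), ``Optimal Multilevel Matching in Clustered Observational Studies: A Case Study of the Effectiveness of Private Schools Under a Large-Scale Voucher System,'' \emph{Journal of the American Statistical Association}, 112, 547--560; arXiv:1409.8597.

Zubizarreta, J. R., Paredes, R. D., and Rosenbaum, P. R. (2014), ``Matching for Balance, Pairing for Heterogeneity in an Observational Study of the Effectiveness of For-Profit and Not-for-Profit High Schools in Chile,'' \emph{Annals of Applied Statistics}, 8, 204--231.

\end{document}
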